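\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Wt}{\tilde{\mathcal{W}}}
\newcommand{\Pmic}{\mathrm{P}_{\mathrm{mic}}}
\newcommand{\Pcan}{\mathrm{P}_{\mathrm{can}}}
\newcommand{\Emic}{\mathrm{E}_{\mathrm{mic}}}
\newcommand{\Ecan}{\mathrm{E}_{\mathrm{can}}}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tc}{\check{\theta}}
\newcommand{\op}{\mathrm{op}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\allowdisplaybreaks

\begin{document}

\title{Breaking of ensemble equivalence for dense random graphs\\
below the Erd\H{o}s--R\'enyi density}
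\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We compare the \emph{microcanonical} and the \emph{canonical} ensemble for dense random graphs in which the homomorphism density of one connected graph $F$ with $k$ edges is constrained to a value $T^*$. Den Hollander and Markering determined where \emph{breaking of ensemble equivalence} (BEE) occurs in the range $T^*\geq 2^{-k}$. There the answer depends on $k$ only, and BEE requires $k\geq5$. The range $T^*<2^{-k}$ was left open.

We show that the ensembles are equivalent throughout this lower range \emph{if and only if $F$ satisfies Sidorenko's inequality}. Every other $F$, in particular every non-bipartite $F$, has a BEE-phase in the lower range, and near the top of this phase the \emph{spectral signature} has the sign opposite to the one known in the upper range. For the triangle we obtain the complete phase diagram: BEE occurs precisely on one explicit interval, with end points close to $3.9\times10^{-5}$ and $3.87\times10^{-3}$. On this interval the canonical ensemble is a mixture of an Erd\H{o}s--R\'enyi graph and an almost bipartite graph. The proof identifies all optimal graphons of the exponential random graph with a negative triangle parameter. It combines a second variation in the vertex weights with the Schur product theorem, and is not computer-assisted.
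\end{abstract}


\section{Introduction and main results}
\label{s.intro}

Section~\ref{ss.back} describes the problem and earlier work. Section~\ref{ss.prelim} sets up the two ensembles and reduces their comparison to a variational problem. The main theorems are in Section~\ref{ss.main}, and their consequences for the typical graph are in Section~\ref{ss.typ}. Section~\ref{ss.disc} comments on the proofs and on what remains open.


\subsection{Background and motivation}
\label{ss.back}

A constraint on a random graph can be imposed on each realisation, which gives the microcanonical ensemble, or on the mean, which gives the canonical ensemble. For dense graphs on $n$ vertices, BEE means that the relative entropy of the two ensembles is of order $n^2$. The study of this property for subgraph densities began with den Hollander, Mandjes, Roccaverde and Starreveld \cite{dHMRS18}. For a constraint on the triangle density alone they obtained equivalence when $T^*\geq\frac18$ and when $T^*=0$.

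Den Hollander and Markering \cite{dHM21} discovered that one constraint can be enough for BEE. Let $F$ have $k$ edges, so that $2^{-k}$ is the density of $F$ in the Erd\H{o}s--R\'enyi graph with parameter $\frac12$. Their main theorem says that the values $T^*\in[2^{-k},1)$ at which BEE occurs form the set
\begin{equation}
\label{eq:upper}
U_k=\emptyset\quad(k\leq4),\qquad U_k=\big(T_1^*(k),T_2^*(k)\big)\quad(k\geq5),
\end{equation}
where the end points come from the double tangent of a function of one variable. In this range the Lagrange multiplier is non-negative, and all optimal graphons of the canonical ensemble are constant \cite{CD13,RY13}. For $T^*<2^{-k}$ the multiplier is negative and this reduction is not available. Two lines of work bear on that range.

\begin{itemize}
\item
\underline{Dense regime:}
For a negative multiplier and non-bipartite $F$, the optimal graphon is constant when the multiplier is close to $0$ and becomes multipartite as it tends to $-\infty$ \cite{CD13}. In between, the free energy has a singularity \cite{AR13}. These results give neither the location nor the order of the transition, and it is the order that decides whether BEE occurs. With the edge density fixed at $\frac12$ as a further constraint, a first-order transition for triangles was found in \cite{KY17}. For the related lower tail problem, Lubetzky and Zhao \cite{LZ15} observed that Sidorenko's inequality makes the constant graphon optimal. Zhao \cite{Z17} gave a region where the constant is optimal and a region where it is not, with a gap between them.
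\item
\underline{Sparse regime:}
More is known about the limit of the lower tail problem as the edge probability tends to $0$. Chin \cite{C26} proved that it has a single symmetry breaking threshold, of first order, for every non-bipartite $F$. For the triangle, Kwan and Pham \cite{KP26} solved a penalised version of the limiting problem, and Huang and Li \cite{HL26} solved the problem itself: the minimisers are constant or have two equal blocks. The problem with a fixed edge probability, which is the one needed here, is listed as open in \cite{HL26}.
\end{itemize}

The goal of this paper is to extend the phase diagram to $T^*<2^{-k}$. We decide for every connected $F$ whether BEE occurs in this range. For Sidorenko graphs and for the triangle we decide, for every $T^*\in(0,1)$, whether it occurs at $T^*$.


\subsection{Definitions and preliminaries}
\label{ss.prelim}

Throughout, $F$ is a connected simple graph with $m\geq2$ vertices and $k$ edges.

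\subsubsection{The two ensembles}

Write $\cG_n$ for the set of simple graphs on $\{1,\dots,n\}$, and put $T(G)=n^{-m}\hom(F,G)$. Fix values $T_n^*\in T(\cG_n)$ with
\begin{equation}
\lim_{n\to\infty}T_n^*=T^*\in(0,1).
\end{equation}
The microcanonical ensemble $\Pmic$ is uniform on the $\Omega_n$ graphs $G\in\cG_n$ with $T(G)=T_n^*$. The canonical ensemble is
\begin{equation}
\Pcan(G)=\eee^{n^2[\theta_n^*T(G)-\psi_n(\theta_n^*)]},\qquad
\psi_n(\theta)=n^{-2}\log\sum_{G\in\cG_n}\eee^{n^2\theta T(G)},
\end{equation}
where $\theta_n^*$ is determined, for large $n$, by $\Ecan[T]=T_n^*$. The \emph{specific relative entropy} is
\begin{equation}
s_\infty=\lim_{n\to\infty}n^{-2}\sum_{G\in\cG_n}\Pmic(G)\log\frac{\Pmic(G)}{\Pcan(G)}.
\end{equation}
We speak of \emph{ensemble equivalence} when $s_\infty=0$ and of BEE when $s_\infty>0$.

\subsubsection{Graphons}

A graphon is a symmetric measurable function $h\colon[0,1]^2\to[0,1]$. Let $\Wt$ be the space of graphons modulo cut distance zero, and let $h^G$ be the graphon of $G$. We do not distinguish in notation between a graphon and its class. Put
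\begin{equation}
T(h)=\int_{[0,1]^m}\prod_{\{i,j\}\in E(F)}h(x_i,x_j)\,\dd x,\qquad \bar h=\int h,\qquad I(h)=\int I(h(x,y))\,\dd x\,\dd y,
\end{equation}
with $I(w)=\frac12w\log w+\frac12(1-w)\log(1-w)$. The graph $F$ is called \emph{Sidorenko} when $T(h)\geq\bar h^k$ for all $h$. Trees, even cycles and complete bipartite graphs are Sidorenko \cite{S93}. Non-bipartite graphs are not.

We use the following standard facts \cite{L12,CV11}. The space $\Wt$ is compact. The maps $T$, $h\mapsto\bar h$ and the operator norm $\|\cdot\|_{\op}$ are continuous, and $I$ is lower semi-continuous. For $A\subset\Wt$, the quantity $n^{-2}\log|\{G\in\cG_n\colon h^G\in A\}|$ has limit superior at most $-\inf_AI$ when $A$ is closed, and limit inferior at least $-\inf_AI$ when $A$ is open. Consequently \cite[Theorem 3.1]{CD13},
\begin{equation}
\label{eq:psi}
\lim_{n\to\infty}\psi_n(\theta)=\psi(\theta):=\max_{h\in\Wt}\,[\theta T(h)-I(h)].
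\end{equation}
Let $M(\theta)$ be the set of maximisers in \eqref{eq:psi}, and let $J(T^*)=\min\{I(h)\colon T(h)=T^*\}$.

\subsubsection{Variational characterisation of ensemble equivalence}

The next formula is that of \cite{dHMRS18}, where $\theta_n^*$ is assumed to converge. We prove it without that assumption. We also supply a lower bound on $\Omega_n$, which does not follow directly from the large deviation principle because the constraint is exact.

\begin{theorem}{\bf [Variational characterisation]}
\label{thm:var}
The limit $s_\infty$ exists, and
\begin{equation}
\label{eq:s}
s_\infty=J(T^*)-\max_{\theta\in\R}\,[\theta T^*-\psi(\theta)].
\end{equation}
It vanishes if and only if $T(h)=T^*$ for some $\theta\in\R$ and some $h\in M(\theta)$. Under $\Pmic$, $h^G$ concentrates on the minimisers for $J(T^*)$. The sequence $(\theta_n^*)$ is bounded, each of its limit points $\theta$ attains the maximum in \eqref{eq:s}, and along the corresponding subsequence $h^G$ concentrates on $M(\theta)$ under $\Pcan$.
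\end{theorem}

The result \eqref{eq:upper} is derived in \cite{dHM21} from this same criterion, so it holds in the present setting.

\subsubsection{Maximal eigenvalue of the adjacency matrix}

Let $\lambda_n=n\|h^G\|_{\op}$ be the largest eigenvalue of $G\in\cG_n$. Put $\Delta_n=\Ecan[\lambda_n]-\Emic[\lambda_n]$, and $\delta_\infty=\lim_{n\to\infty}n^{-1}\Delta_n$ when the limit exists. A non-vanishing gap $\Delta_n$ was proposed in \cite{DGHM21} as a \emph{spectral signature} of BEE. In \cite{dHM21} it is shown that $\delta_\infty<0$ on the replica symmetric part of $U_k$.


\subsection{Main results}
\label{ss.main}

\subsubsection{Parameter regime}

The first result holds for all connected $F$.

\begin{theorem}{\bf [Phase diagram below the Erd\H{o}s--R\'enyi density]}
\label{thm:phase}
\mbox{}\\
(a) If $F$ is Sidorenko, then there is ensemble equivalence for all $T^*\in(0,2^{-k}]$. Hence BEE occurs if and only if $T^*\in U_k$.\\
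(b) If $F$ is not Sidorenko, then there are $0<T_-<T_+<2^{-k}$ such that BEE occurs for all $T^*\in(T_-,T_+)$, while there is ensemble equivalence for all $T^*\in\{T_-\}\cup[T_+,2^{-k}]$.\\
(c) In case (b) there is a $\tc<0$ such that $M(\theta)$ is a single constant for $\theta\in(\tc,0]$ and contains no constant for $\theta<\tc$. The set $M(\tc)$ consists of the constant $u_c=T_+^{1/k}$ and one or more non-constant graphons $h$, all with $T(h)\leq T_-$ and $\bar h>u_c$. If $T^*\in(T_-,T_+)$, then $\theta_n^*\to\tc$.
\end{theorem}

For the triangle everything can be made explicit. For $z>0$, let $b=b(z)$ be the unique solution in $(0,\frac12)$ of
\begin{equation}
\label{eq:branch}
\log\frac{1-b}{b}=\frac{2(1+z)}{z^2}\log\Big(1+\frac{z}{1-b}\Big),
\qquad\text{and put}\quad
a=\frac{b}{1+z},\quad \theta(z)=-\frac{1}{6ab}\log\frac{1-b}{b}.
\end{equation}
Let $B_z$ be the graphon with two blocks of size $\frac12$ that equals $a$ inside the blocks and $b$ between them. Its triangle density is $\frac14(a^3+3ab^2)$.

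\begin{theorem}{\bf [Complete phase diagram for the triangle]}
\label{thm:triangle}
Let $F$ be the triangle.\\
(a) On $[50,\infty)$, $\theta(z)$ decreases strictly to $-\infty$ and $T(B_z)$ decreases strictly to $0$. There is a unique $z_c\geq50$ such that
\begin{equation}
\label{eq:tie}
\theta(z_c)T(B_{z_c})-I(B_{z_c})=\max_{u\in[0,1]}\,[\theta(z_c)u^3-I(u)].
\end{equation}
We have $\tc=\theta(z_c)$ and $T_-=T(B_{z_c})$, and $u_c=T_+^{1/3}$ is the maximiser in \eqref{eq:tie}.\\
(b) $M(\tc)=\{u_c,B_{z_c}\}$, and $M(\theta(z))=\{B_z\}$ for all $z>z_c$.\\
(c) For $T^*\in(0,1)$, BEE occurs if and only if $T^*\in(T_-,T_+)$.
\end{theorem}

Write $a_c,b_c$ for the values of $B_{z_c}$. Solving \eqref{eq:tie} numerically gives
\begin{equation*}
\tc\approx-11.37,\quad u_c\approx0.157,\quad a_c\approx2.1\times10^{-4},\quad b_c\approx0.498,
\end{equation*}
so that $T_-\approx3.9\times10^{-5}$ and $T_+\approx3.87\times10^{-3}$. These values play no role in the proofs.

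\subsubsection{Replica symmetry}

Near the top of the new BEE-phase the microcanonical ensemble is still replica symmetric, which makes the two ensembles easy to compare.

\begin{theorem}{\bf [Specific relative entropy and spectral signature]}
\label{thm:gap}
Suppose that $F$ is not Sidorenko. There is an $\varepsilon\in(0,T_+-T_-)$ such that, for all $T^*\in(T_+-\varepsilon,T_+)$, the constant $q=(T^*)^{1/k}$ is the unique minimiser for $J(T^*)$, and
\begin{equation}
s_\infty=I(q)-I(u_c)+\tc\,(T_+-T^*)>0,\qquad \liminf_{n\to\infty}n^{-1}\Delta_n\geq u_c-q>0.
\end{equation}
For the triangle, with $p=(T^*-T_-)/(T_+-T_-)$,
\begin{equation}
\delta_\infty=p\,u_c+(1-p)\,\tfrac12(a_c+b_c)-q.
\end{equation}
\end{theorem}


\subsection{Typical graph under the microcanonical and canonical ensemble}
\label{ss.typ}

\begin{corollary}{\bf [Typical graph]}
\label{cor:typ}
Let $T^*<2^{-k}$.\\
(a) If $F$ is Sidorenko or $T^*\geq T_+$, then under both ensembles $h^G$ converges in probability to the constant $(T^*)^{1/k}$.\\
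(b) If $F$ is the triangle and $T^*\leq T_-$, then under both ensembles $h^G$ converges in probability to $B_z$, where $z\geq z_c$ solves $T(B_z)=T^*$.\\
(c) If $F$ is the triangle and $T^*\in(T_-,T_+)$, then the law of $h^G$ under $\Pcan$ converges to $p\,\delta_{u_c}+(1-p)\,\delta_{B_{z_c}}$, with $p=(T^*-T_-)/(T_+-T_-)$.
\end{corollary}

On $U_k$, the two coexisting states are Erd\H{o}s--R\'enyi graphs with different densities. In the new phase they differ in structure, and the state with \emph{fewer} copies of $F$ has \emph{more} edges. This is what reverses the sign of the spectral gap.


\subsection{Discussion and outline}
\label{ss.disc}

{\bf 1.}
Theorem~\ref{thm:phase} shows that below $2^{-k}$ the phase diagram is no longer a function of $k$. The path with three edges has no BEE at all, whereas the triangle does. The triangle is the smallest graph for which a single constraint causes BEE. Bipartiteness is not the dividing line either: according to the recent preprint \cite{O26}, there is a connected bipartite graph with $66$ edges that is not Sidorenko, and Theorem~\ref{thm:phase}(b) applies to any such graph.

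\medskip\noindent
{\bf 2.}
The plan of the proof of Theorem~\ref{thm:phase} is parallel to that of Chin \cite{C26}: first isolate the constant graphon, then show that there is one threshold. The isolation rests on the approximate Sidorenko inequality \eqref{eq:approx}, which we take from \cite{C26}, where it is credited to van der Poel and traced back to \cite{KRRS18}. The second step in \cite{C26} uses an exact scaling identity for the sparse entropy, due to Zhao \cite{Z17}, which $I$ does not satisfy. Moreover, BEE requires a jump in the density of $F$ at a fixed multiplier. Lemma~\ref{lem:jump} provides this jump.

\medskip\noindent
{\bf 3.}
Theorem~\ref{thm:triangle}(b) is a dense counterpart of the results in \cite{KP26,HL26}, which we do not use. We vary the vertex weights, as in the Motzkin--Straus proof of Tur\'an's theorem \cite{MS65}, and scale the graphon at the same time. The second variation leads to the conclusion that $1-2h$ is a positive semi-definite kernel. The power series of $\log\frac{1-h}{h}$ in $1-2h$ has non-negative coefficients, so the Schur product theorem applies in the manner of Schoenberg \cite{S42}. It turns the Euler--Lagrange equation into a gap in the spectrum of $h$, which leaves room for only one negative eigenvalue.

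\medskip\noindent
{\bf 4.}
Theorem~\ref{thm:triangle} also solves Zhao's lower tail problem for triangles at edge probability $\frac12$, for every target density outside $(T_-,T_+)$. As in the general theory of \cite{T15}, the BEE-phase is the set where $J$ lies above its convex minorant.

\medskip\noindent
{\bf 5.}
We do not obtain an explicit BEE-phase for every $F$. By Theorem~\ref{thm:phase}, that would include a classification of the connected Sidorenko graphs. For non-Sidorenko graphs other than the triangle, we do not compute $T_\pm$ and we do not know whether BEE recurs below $T_-$. Inside $(T_-,T_+)$ we identify $s_\infty$ only near $T_+$, even for the triangle. The obstacle is that, under a hard constraint, the second variation is non-negative only on a hyperplane.

\medskip\noindent
{\bf Outline.}
Sections~\ref{s.var}--\ref{s.gap} contain the proofs of Theorems~\ref{thm:var}--\ref{thm:gap}, in this order. Corollary~\ref{cor:typ} is proved in Section~\ref{s.gap}.


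\section{Proof of Theorem~\ref{thm:var}}
\label{s.var}

Let $g$ be the greatest common divisor of the numbers $\hom(F,G)$, with $G$ ranging over all finite graphs. The next lemma is the only place, together with its application below, where we need $F$ to be connected.

\begin{lemma}{\bf [Exact counts]}
\label{lem:exact}
There are $N_0,C\geq1$ such that every multiple $N\geq N_0$ of $g$ equals $\hom(F,G)$ for some $G$ with at most $CN^{1/m}$ vertices.
\end{lemma}

\begin{proof}
Since $F$ is connected, $\hom(F,\cdot)$ is additive over disjoint unions. Its values form a semigroup, which therefore contains all multiples of $g$ from some $N_0$ onwards. The number $\hom(F,K_r)$ is a monic polynomial of degree $m$ in $r$. For large $N$, take the largest $r$ with $\hom(F,K_r)\leq N-N_0$. Then $r\leq2N^{1/m}$, and $N-\hom(F,K_r)$ is a multiple of $g$ in $[N_0,N/2]$. The claim follows by induction on $N$, once $C$ covers the finitely many small $N$ and satisfies $2+2^{-1/m}C\leq C$.
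\end{proof}

\paragraph{The microcanonical ensemble.}
We claim that
\begin{equation}
\label{eq:Omega}
\lim_{n\to\infty}n^{-2}\log\Omega_n=-J(T^*).
\end{equation}
The upper bound follows from the large deviation bound for the closed sets $\{|T-T^*|\leq\varepsilon\}$, by compactness and lower semi-continuity.

For the lower bound, fix a small $\varepsilon>0$. Put $\eta=\frac13(\varepsilon/C)^m$, $n'=\lfloor(1-\varepsilon)n\rfloor$ and
\[
O_\varepsilon=\{h\colon\,T^*-2\eta<(1-\varepsilon)^mT(h)<T^*-\eta\}.
\]
Let $n$ be large and let $G'\in\cG_{n'}$ have $h^{G'}\in O_\varepsilon$. Then $n^mT_n^*-\hom(F,G')$ is a multiple of $g$ in $[N_0,3\eta n^m]$. By Lemma~\ref{lem:exact}, we can place a graph on the remaining $n-n'\geq\varepsilon n$ vertices so that the disjoint union has density exactly $T_n^*$. Hence
\[
\liminf_{n\to\infty}n^{-2}\log\Omega_n\geq-(1-\varepsilon)^2\inf_{O_\varepsilon}I.
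\]
Let $h$ be a minimiser for $J(T^*)$ and put $h_t=h+t(1-h)$. The polynomial $t\mapsto T(h_t)$ increases strictly from $T^*$ to $1$ on $[0,1]$. Since $\eta=O(\varepsilon^2)$, there are $t(\varepsilon)\downarrow0$ with $h_{t(\varepsilon)}\in O_\varepsilon$. Because $I(h_t)\to I(h)$ as $t\downarrow0$, we get \eqref{eq:Omega}.

Let $A$ be a closed set that contains no minimiser for $J(T^*)$. For small $\varepsilon$, the infimum of $I$ over $A\cap\{|T-T^*|\leq\varepsilon\}$ exceeds $J(T^*)$. So \eqref{eq:Omega} gives $\Pmic(h^G\in A)\to0$.

\paragraph{The canonical ensemble.}
The multiplier $\theta_n^*$ maximises the concave function $\theta\mapsto\theta T_n^*-\psi_n(\theta)$. We have $\psi_n(\theta)\geq\max\{0,\theta T(K_n)\}$, $\psi_n(0)\leq\frac12\log2$ and $T(K_n)\to1$. Since $T^*\in(0,1)$, it follows that $(\theta_n^*)$ is bounded. The functions $\psi_n$ are $1$-Lipschitz, so \eqref{eq:psi} holds locally uniformly. Therefore every limit point of $(\theta_n^*)$ maximises $\theta T^*-\psi(\theta)$, and the maximal values converge. The relative entropy equals
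\[
-\log\Omega_n-n^2[\theta_n^*T_n^*-\psi_n(\theta_n^*)],
\]
and so \eqref{eq:s} follows from \eqref{eq:Omega}.

If $\theta$ attains the maximum in \eqref{eq:s} and $h$ is a minimiser for $J(T^*)$, then $s_\infty=\psi(\theta)-[\theta T(h)-I(h)]$. Thus $s_\infty=0$ implies $h\in M(\theta)$. Conversely, if $h\in M(\theta)$ and $T(h)=T^*$ for some $\theta$, then $J(T^*)\leq I(h)=\theta T^*-\psi(\theta)$, so $s_\infty=0$.

Finally, let $\theta_n^*\to\theta$ along a subsequence. Replacing $\theta_n^*$ by $\theta$ changes probabilities by a factor $\eee^{o(n^2)}$. At the fixed parameter $\theta$, a closed set disjoint from $M(\theta)$ has probability at most $\eee^{-cn^2}$ for some $c>0$ \cite[Theorem 3.2]{CD13}. This completes the proof. \qed


\section{Proof of Theorem~\ref{thm:phase}}
\label{s.phase}

For $\theta\leq0$ it is convenient to put $\beta=-2k\theta$ and
\begin{equation}
H=2I,\qquad \Lambda(w)=-H'(w)=\log\frac{1-w}{w},\qquad L(w)=-\log(1-w).
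\end{equation}
Then $H''(w)=1/[w(1-w)]\geq4$ and
\begin{equation}
\label{eq:HL}
-H(w)=L(w)+w\Lambda(w).
\end{equation}
The set $M(\theta)$ equals the set $\cM_\beta$ of minimisers of
\begin{equation}
\Phi_\beta(h)=\int H(h)+\frac{\beta}{k}\,T(h).
\end{equation}
Among constants, $\Phi_\beta$ has the unique minimiser $u=u(\beta)$ given by $\Lambda(u)=\beta u^{k-1}$. It decreases continuously from $\frac12$ to $0$ as $\beta$ runs through $[0,\infty)$.

If $F$ is Sidorenko, then $\Phi_\beta(h)\geq\Phi_\beta(\bar h)$ by Jensen's inequality, strictly unless $h$ is constant. So $\cM_\beta=\{u(\beta)\}$ for all $\beta\geq0$, and Theorem~\ref{thm:var} gives part (a). For the rest of this section $F$ is not Sidorenko, and in particular $k\geq2$.

\begin{lemma}{\bf [Basic properties]}
\label{lem:basic}
\mbox{}\\
(a) If $\theta<\theta'$, $h\in M(\theta)$ and $h'\in M(\theta')$, then $T(h)\leq T(h')$.\\
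(b) If $\beta_j\to\beta$ and $\Phi_{\beta_j}(h_j)\to\min\Phi_\beta$, then a subsequence of $(h_j)$ converges to some $h\in\cM_\beta$. If $h$ is constant, then $\|h_j-u(\beta)\|_2\to0$ along this subsequence.\\
(c) Every $h\in\cM_\beta$ satisfies $(1+\eee^\beta)^{-1}\leq h\leq\frac12$ a.e., and $\int h\Lambda(h)=\beta T(h)$.
\end{lemma}

\begin{proof}
(a) Add the two inequalities that express optimality.

(b) The first claim follows from compactness and lower semi-continuity. If $h$ is constant, then $h=u=u(\beta)$, $\bar h_j\to u$ and $\int H(h_j)\to H(u)$. Now integrate the inequality
\begin{equation}
\label{eq:convex}
H(w)\geq H(u)-\Lambda(u)(w-u)+2(w-u)^2.
\end{equation}

(c) Lowering the values above $\frac12$ to $\frac12$ decreases $\int H(h)$ and does not increase $T(h)$. Raising the values below $(1+\eee^\beta)^{-1}$ to that level, by a total amount $t>0$ in $L^1$, decreases $\int H(h)$ by more than $\beta t$ and increases $T(h)$ by at most $kt$. This proves the bounds. The identity says that $s\mapsto\Phi_\beta(sh)$ is stationary at $s=1$.
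\end{proof}

\begin{lemma}{\bf [Isolation of the constant]}
\label{lem:local}
For all $h$ and all $\beta\geq0$, with $u=u(\beta)$,
\begin{equation}
\Phi_\beta(h)-\Phi_\beta(u)\geq\|h-u\|_2^2\,\big(2-2^k\beta\,\|h-u\|_2\big).
\end{equation}
\end{lemma}

\begin{proof}
We first recall the proof of the inequality
\begin{equation}
\label{eq:approx}
T(h)\geq\bar h^k-2^k\|h-\bar h\|_2^3
\end{equation}
from \cite{C26}. Put $f=h-\bar h$ and $d(x)=\int f(x,y)\,\dd y$, and expand $T(\bar h+f)$ as a sum over the subsets $A\subset E(F)$ of edges that carry the factor $f$. The empty set gives $\bar h^k$. A single edge, or two disjoint edges, gives $0$. The stars with at least two edges centred at a vertex of degree $r$ give in total $\bar h^{k-r}\int[(\bar h+d)^r-\bar h^r]$, which is non-negative by Jensen's inequality. Every other $A$ contains three edges that form a graph of maximal degree at most $2$. Since $|f|\leq1$, its term is at most $\|f\|_2^3$ in absolute value, by the generalised H\"older inequality \cite[Corollary 3.2]{LZ15}. This proves \eqref{eq:approx}.

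Now combine \eqref{eq:convex} and \eqref{eq:approx} with $\bar h^k\geq u^k+ku^{k-1}(\bar h-u)$ and $\|h-\bar h\|_2\leq\|h-u\|_2$. The terms linear in $\bar h-u$ cancel because $\Lambda(u)=\beta u^{k-1}$.
\end{proof}

Lemmas~\ref{lem:basic}(b) and \ref{lem:local} have the following consequence:
\begin{equation}
\label{eq:closed}
\text{if $\beta_j\to\beta$ and $h_j\in\cM_{\beta_j}$ are non-constant, then their limit points are non-constant}
\end{equation}
and lie in $\cM_\beta$. The next lemma is the source of BEE.

\begin{lemma}{\bf [Jump at coexistence]}
\label{lem:jump}
If $\cM_\beta$ contains both $u=u(\beta)$ and a non-constant $h$, then $\bar h>u$ and $T(h)<u^k$.
\end{lemma}

\begin{proof}
Since $\Phi_\beta(h)=\Phi_\beta(u)$, we have
\[
D:=\int H(h)-H(u)=\frac\beta k\,[u^k-T(h)].
\]
By \eqref{eq:HL} and Lemma~\ref{lem:basic}(c), applied to $h$ and to $u$,
\[
\int L(h)-L(u)=-D+\beta[u^k-T(h)]=(k-1)D.
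\]
So $R=L-(k-1)H$ satisfies $\int R(h)=R(u)$. On $[0,\frac12]$ the function $R$ is strictly increasing. It is also strictly concave, because $R''(w)=(1-w)^{-2}-(k-1)/[w(1-w)]<0$ on $(0,\frac12)$. Hence $R(\bar h)>R(u)$, that is, $\bar h>u$. As $L$ is convex and increasing, $(k-1)D\geq L(\bar h)-L(u)>0$.
\end{proof}

\paragraph{Existence of the threshold.}
Since $F$ is not Sidorenko, there is a graphon $f$ with $T(f)<\bar f^k$. By a small perturbation we may assume that $r=T(f)^{1/k}>0$. The graphon $\varepsilon f$ and the constant $\varepsilon r$ have the same density of $F$. As $\varepsilon\downarrow0$,
\[
\int H(\varepsilon f)-H(\varepsilon r)=(\bar f-r)\,\varepsilon\log\varepsilon+O(\varepsilon),
\]
which is negative. Hence $u(\beta)\notin\cM_\beta$ for large $\beta$. By Lemma~\ref{lem:local}, $\cM_\beta=\{u(\beta)\}$ for $\beta<2^{1-k}$. Therefore
\[
\beta_c=\inf\{\beta\colon\,\cM_\beta\text{ contains a non-constant graphon}\}\in(0,\infty).
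\]
By continuity, $u_c=u(\beta_c)$ belongs to $\cM_{\beta_c}$. By \eqref{eq:closed}, the non-constant elements of $\cM_{\beta_c}$ form a non-empty compact set. Let $T_-$ be the maximum of $T$ on this set, and put $T_+=u_c^k$ and $\tc=-\beta_c/2k$. Lemmas~\ref{lem:basic}(c) and \ref{lem:jump} give $0<T_-<T_+<2^{-k}$.

\paragraph{The constant does not return.}
Take a non-constant $h\in\cM_{\beta_c}$. The function $\beta\mapsto\Phi_\beta(h)-\Phi_\beta(u(\beta))$ vanishes at $\beta_c$, where its derivative is $[T(h)-T_+]/k<0$. So $u(\beta)\notin\cM_\beta$ for $\beta$ slightly above $\beta_c$. Suppose that $u(\beta)\in\cM_\beta$ for some $\beta>\beta_c$. By continuity there is a smallest such value $\beta'$. Choose $\beta_j\uparrow\beta'$ in $(\beta_c,\beta')$ and $h_j\in\cM_{\beta_j}$. The $h_j$ are non-constant, and $T(h_j)\geq u(\beta')^k$ by Lemma~\ref{lem:basic}(a). By \eqref{eq:closed}, a limit point of $(h_j)$ contradicts Lemma~\ref{lem:jump}.

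\paragraph{Conclusion.}
The densities $[T_+,2^{-k}]$ are attained by $u(\beta)\in\cM_\beta$ with $\beta\leq\beta_c$, and $T_-$ is attained in $\cM_{\beta_c}$. By Lemma~\ref{lem:basic}(a), the elements of $M(\theta)$ have $T\geq T_+$ when $\theta>\tc$ and $T\leq T_-$ when $\theta<\tc$. So no $M(\theta)$ contains a graphon with density in $(T_-,T_+)$. Theorem~\ref{thm:var} now gives part (b).

It remains to prove the last claim in (c). Both densities $T_\pm$ occur in $M(\tc)$, so $\psi(\theta)\geq\psi(\tc)+(\theta-\tc)T_\pm$ for all $\theta$. For $T^*\in(T_-,T_+)$ this shows that $\tc$ is the unique maximiser in \eqref{eq:s}. Hence $\theta_n^*\to\tc$. \qed


\section{Proof of Theorem~\ref{thm:triangle}}
\label{s.triangle}

In this section $F$ is the triangle, so that $\Phi_\beta(h)=\int H(h)+\frac\beta3T(h)$ and $\beta=-6\theta$. The main step is the following.

\begin{proposition}{\bf [Two equal blocks]}
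\label{prop:blocks}
Every non-constant $h\in\cM_\beta$ has two blocks of size $\frac12$, with a value $a$ inside both blocks and a value $b$ between them, where $0<a<b<\frac12$.
\end{proposition}

Until Proposition~\ref{prop:blocks} is proved, we fix a non-constant $h\in\cM_\beta$. In particular, $\beta>0$.

We regard bounded symmetric kernels as operators on $L^2[0,1]$, and write $\one$ for the constant function $1$. The operator product is $A\circ B$, whereas powers and functions of a kernel are taken pointwise. A number stands for a constant kernel. We write $A\succeq0$ when $A$ is positive semi-definite. By the Schur product theorem, the pointwise product of two such kernels is again positive semi-definite. (To pass from matrices to kernels, average over dyadic squares and use bounded convergence.)


\subsection{First and second variation}

By Lemma~\ref{lem:basic}(c), $h$ is bounded away from $0$ and $1$. It therefore satisfies the Euler--Lagrange equation
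\begin{equation}
\label{eq:EL}
\Lambda(h)=\beta\,h\circ h\qquad\text{a.e.}
\end{equation}
Put $K(w)=w\Lambda(w)$, $N=2L+K$ and
\begin{equation}
\kappa=\int\Big[-H(h)+\frac{h}{2(1-h)}\Big].
\end{equation}

\begin{lemma}{\bf [Variation of the vertex weights]}
\label{lem:second}
The function $N(h)\one$ is a.e.\ constant, and $\kappa-L(h)\succeq0$.
\end{lemma}

\begin{proof}
Let $\gamma\in\R$, and let $\eta$ be a bounded function on $[0,1]$ with mean zero. For small $|\varepsilon|$, consider the kernel $(1+\varepsilon\gamma)h$ on $[0,1]$ equipped with the probability density $\rho=1+\varepsilon\eta$. After a change of variables this is a graphon, on which $\Phi_\beta$ takes the value
\[
\int H\big((1+\varepsilon\gamma)h(x,y)\big)\rho(x)\rho(y)
+\frac\beta3(1+\varepsilon\gamma)^3\int h(x,y)h(y,z)h(z,x)\rho(x)\rho(y)\rho(z).
\]
This expression is minimal at $\varepsilon=0$. We expand it, abbreviating $K=K(h)$ and $L=L(h)$. By \eqref{eq:HL} and \eqref{eq:EL}, we have $H(h)=-L-K$, $hH'(h)=-K$ and $\beta\,h\cdot(h\circ h)=K$.

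The coefficient of $\varepsilon$ is $-\langle\eta,(2L+K)\one\rangle$. It vanishes for all $\eta$, which proves the first claim. The coefficients of $\varepsilon^2$ in the two integrals are, respectively,
\[
-\langle\eta,(L+K)\eta\rangle-2\gamma\langle\eta,K\one\rangle+\gamma^2\int\frac{h}{2(1-h)}
\qquad\text{and}\qquad
\langle\eta,K\eta\rangle+3\gamma\langle\eta,K\one\rangle+\gamma^2\int K.
\]
Since $\langle\eta,K\one\rangle=-2\langle\eta,L\one\rangle$, their sum is
\[
-\langle\eta,L\eta\rangle-2\gamma\langle\eta,L\one\rangle+\gamma^2\Big(\kappa-\int L\Big)
=\big\langle\eta+\gamma\one,(\kappa-L)(\eta+\gamma\one)\big\rangle.
\]
This is non-negative, and every bounded function is of the form $\eta+\gamma\one$.
\end{proof}

By the Schur product theorem, $\eee^{\kappa-L(h)}-1\succeq0$. As $1-h=\eee^{-L(h)}$, we obtain
\begin{equation}
\label{eq:Y}
1-2h=c_0+Y,\qquad c_0=2\eee^{-\kappa}-1,\qquad Y=2\eee^{-\kappa}\big(\eee^{\kappa-L(h)}-1\big)\succeq0.
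\end{equation}
In particular, $h$ has exactly one positive eigenvalue $\lambda$, and $\lambda\geq\bar h$. Denote its negative eigenvalues, with multiplicity, by $-\mu_1\leq-\mu_2\leq\cdots$, and put $\nu_0=\beta\lambda$ and $\nu_i=\beta\mu_i$. Then
\begin{equation}
\label{eq:traces}
\int h^2=\lambda^2+\sum_{i\geq1}\mu_i^2,\qquad T(h)=\lambda^3-\sum_{i\geq1}\mu_i^3.
\end{equation}


\subsection{A gap in the spectrum}

We need quadratic upper bounds on $[0,\frac12]$. Let $g$ be continuous on $[0,\frac12]$ with $g'''\geq0$ on $(0,\frac12)$, and let $w_0\in(0,\frac12)$. Let $Q$ be the quadratic polynomial that is tangent to $g$ at $w_0$ and agrees with $g$ at $\frac12$. By the remainder formula for Hermite interpolation,
\begin{equation}
\label{eq:hermite}
g(w)-Q(w)=\tfrac16g'''(\zeta)(w-w_0)^2(w-\tfrac12)\leq0,\qquad w\in[0,\tfrac12],
\end{equation}
for some $\zeta=\zeta(w)\in(0,\frac12)$. This applies to $g=-H$, and gives
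\begin{equation}
\label{eq:Hquad}
-H(w)\leq-H(w_0)+\Lambda(w_0)(w-w_0)-c(w_0)(w-w_0)^2,\qquad
c(w_0)=\frac{-2\log[1-(1-2w_0)^2]}{(1-2w_0)^2}.
\end{equation}
The function $c$ is decreasing, $c\geq2$, and $c(\frac14)=8\log\frac43>2.3$.

If $Q(w)=q_0+q_1w-q_2w^2$ is any upper bound for $-H$ on $[0,\frac12]$, then \eqref{eq:traces} gives
\begin{equation}
\label{eq:master}
-\Phi_\beta(h)\leq Q(\lambda)-\frac\beta3\lambda^3-q_1(\lambda-\bar h)-\sum_{i\geq1}\mu_i^2\Big(q_2-\frac{\nu_i}{3}\Big).
\end{equation}

\begin{lemma}{\bf [The lowest eigenvalue]}
\label{lem:nu1}
The kernel $h$ has a negative eigenvalue, and $\nu_1\geq6.9$.
\end{lemma}

\begin{proof}
Use \eqref{eq:master} with the bound \eqref{eq:Hquad} at $w_0=u=u(\beta)$, for which $q_1>0$. The concave function $x\mapsto Q(x)-\frac\beta3x^3$ on $[0,\infty)$ is maximal at $x=u$, where it equals $-\Phi_\beta(u)\leq-\Phi_\beta(h)$. If all $\nu_i$ with $i\geq1$ were smaller than $3c(u)$, then \eqref{eq:master} would force $\lambda=\bar h$ and $\sum_i\mu_i^2=0$. Then $\int h^2=\bar h^2$ and $h$ would be constant. Hence $\nu_1\geq3c(u)\geq6$.

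Since $0\leq h\leq\frac12$, every $f$ with $\|f\|_2=1$ satisfies $-\langle f,hf\rangle\leq\|f_+\|_1\|f_-\|_1\leq\frac14$. So $\mu_1\leq\frac14$ and $\beta\geq24>16\log3$. This means that $u<\frac14$, and therefore $\nu_1\geq3c(\frac14)>6.9$.
\end{proof}

\begin{lemma}{\bf [Positivity]}
\label{lem:kappa}
We have $\kappa<\log2$, so that $c_0>0$ in \eqref{eq:Y}.
\end{lemma}

\begin{proof}
Put $\sigma^2=\sum_i\mu_i^2$. Then $\beta\sigma\geq6$ by Lemma~\ref{lem:nu1}. If $\sigma\leq\lambda$, then
\[
\beta T(h)\geq\beta(\lambda^3-\sigma^3)\geq\tfrac32\beta\sigma(\lambda^2-\sigma^2)\geq8(\lambda^2-\sigma^2).
\]
If $\sigma>\lambda$, then the inequality between the outer terms is trivial. By \eqref{eq:traces} and $\lambda\geq\bar h$, in both cases
\begin{equation}
\label{eq:goodman}
\beta T(h)\geq16\bar h^2-8\int h^2.
\end{equation}
Let $g(w)=-H(w)+\frac12K(w)+\frac{w}{2(1-w)}$. Then
\[
g'''(w)=\frac{1-2w}{w^2(1-w)^2}+\frac{1-4w+9w^2}{2w^2(1-w)^4}>0\qquad\text{on }(0,\tfrac12).
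\]
We have $g(\frac1{10})=0.49049\ldots$, $g'(\frac1{10})=3.35756\ldots$ and $g(\frac12)=1.19314\ldots$. In \eqref{eq:hermite} with $w_0=\frac1{10}$, the coefficient of $-(w-w_0)^2$ in $Q$ is therefore $4.002\ldots>4$. It follows that $g(w)\leq0.12+4.2w-4w^2$ on $[0,\frac12]$. Using $\int K(h)=\beta T(h)$ and \eqref{eq:goodman}, we get
\[
\kappa=\int g(h)-\tfrac12\beta T(h)\leq0.12+4.2\bar h-8\bar h^2<0.68<\log2.\qedhere
\]
\end{proof}

Thus $1-2h\succeq0$. Since $\Lambda(w)=2\operatorname{artanh}(1-2w)$, equation \eqref{eq:EL} can be written as
\begin{equation}
\label{eq:series}
\beta\,h\circ h+4h=2+\sum_{j\geq1}\frac{2}{2j+1}\,(1-2h)^{2j+1}.
\end{equation}
The series converges uniformly, and every term on the right is positive semi-definite. Testing \eqref{eq:series} on an eigenfunction for $-\mu_i$ gives $\beta\mu_i^2-4\mu_i\geq0$. Hence
\begin{equation}
\label{eq:gap}
\nu_i\geq4\qquad\text{for every negative eigenvalue }-\mu_i.
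\end{equation}
In particular, $h$ has finite rank. Its trace is then the limit of the traces of its dyadic averages, which are non-negative. So
\begin{equation}
\label{eq:trace}
\sum_{i\geq1}\nu_i\leq\nu_0.
\end{equation}

\begin{lemma}{\bf [Rank two]}
\label{lem:rank}
The kernel $h$ has exactly one negative eigenvalue.
\end{lemma}

\begin{proof}
Suppose that it has at least two. We first show that
\[
\Psi:=\nu_0+\nu_0^{-2}\sum_{i\geq1}\nu_i^2(8-\nu_i)\geq11.85.
\]
By Lemma~\ref{lem:nu1}, \eqref{eq:gap} and \eqref{eq:trace}, we have $\nu_0\geq10.9$, and $\nu_i\leq\nu_0-4$ for all $i\geq1$.

If $\nu_0\geq12$, then $8-\nu_i\geq12-\nu_0$ and $\sum_{i\geq1}\nu_i^2\leq\nu_0^2$, so $\Psi\geq12$.

If $\nu_0<12$, then all terms of the sum are positive, $\nu_1\in[6.9,\nu_0-4]$ and $\nu_2\in[4,5.1]$. The function $\nu\mapsto\nu^2(8-\nu)$ increases on $[0,\frac{16}3]$ and decreases after that. Hence
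\[
\Psi\geq\nu_0+\frac{(\nu_0-4)^2(12-\nu_0)+64}{\nu_0^2}=20-\frac{112}{\nu_0}+\frac{256}{\nu_0^2}.
\]
The right-hand side is increasing for $\nu_0\geq10.9$, and equals $11.879\ldots$ at $10.9$.

Next, $c(0.16)=2.684\ldots>\frac83$, so \eqref{eq:Hquad} with $w_0=0.16$ gives $-H(w)\leq0.1061+2.512\,w-\frac83w^2$. By \eqref{eq:master},
\[
-\Phi_\beta(h)\leq0.1061+2.512\,\lambda-\frac{8+\Psi}{3}\,\lambda^2
\leq0.1061+\frac{3\cdot2.512^2}{4\cdot19.85}<0.345.
\]
But the graphon that equals $\frac12$ between two halves of $[0,1]$, and $0$ inside them, has $-\Phi_\beta=\frac12\log2>0.346$. This contradicts $h\in\cM_\beta$.
\end{proof}


\subsection{Proof of Proposition~\ref{prop:blocks}}

\paragraph{Two blocks.}
By Lemma~\ref{lem:rank}, the range $V$ of $h$ has dimension $2$. If $f$ is orthogonal to $V$, then the quadratic form of the left-hand side of \eqref{eq:series} vanishes at $f$, and hence so does that of each term on the right. Therefore $V$ contains the range of each of these terms. In particular, $\one\in V$, and so $V$ also contains the range of $Y=1-c_0-2h$.

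As $Y\succeq0$ is non-constant, it has a non-constant eigenfunction $\xi\in V$ with a positive eigenvalue. This function is bounded, and we can scale it so that $Y\succeq\xi\otimes\xi$. By the Schur product theorem,
\[
(1-2h)^3=(c_0+Y)^3\succeq3c_0Y^2\succeq3c_0\,\xi^2\otimes\xi^2.
\]
Since $c_0>0$, we conclude that $\xi^2\in V=\operatorname{span}\{\one,\xi\}$. So $\xi$ satisfies a quadratic equation and takes two values. Consequently, $h$ has two blocks, of sizes $\alpha_1,\alpha_2>0$, with values $a_1,a_2$ inside the blocks and $b$ between them.

\paragraph{Equal blocks.}
Equation \eqref{eq:EL} now reads
\begin{equation}
\label{eq:EL2}
\Lambda(a_1)=\beta(\alpha_1a_1^2+\alpha_2b^2),\quad
\Lambda(a_2)=\beta(\alpha_1b^2+\alpha_2a_2^2),\quad
\Lambda(b)=\beta b(\alpha_1a_1+\alpha_2a_2).
\end{equation}
In particular, $\Lambda(b)>0$, that is, $b<\frac12$. Put $P(a)=b\Lambda(a)-a\Lambda(b)$ and $R(a)=N(b)-N(a)$. By \eqref{eq:EL2}, both $\alpha_1P(a_1)$ and $\alpha_2P(a_2)$ equal $\beta\alpha_1\alpha_2b(b^2-a_1a_2)$. Together with the first claim of Lemma~\ref{lem:second}, this gives
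\begin{equation}
\label{eq:PR}
\alpha_1P(a_1)=\alpha_2P(a_2),\qquad\alpha_1R(a_1)=\alpha_2R(a_2).
\end{equation}
Since $h$ has a negative eigenvalue, $a_1a_2<b^2$, so one of the $a_i$ is smaller than $b$. Because $N'(w)=\Lambda(w)+(1-w)^{-1}>0$ on $(0,\frac12]$, the second identity in \eqref{eq:PR} shows that both are.

On $(0,b)$ we have
\[
\frac{P'(a)}{R'(a)}=\frac{b+a(1-a)\Lambda(b)}{a+a(1-a)\Lambda(a)}.
\]
The logarithmic derivative of this ratio is
\[
(1-2a)\left[\frac{1}{b/\Lambda(b)+a(1-a)}-\frac{1}{a/\Lambda(a)+a(1-a)}\right]<0.
\]
Since $P(b)=R(b)=0$, the quotient $P(a)/R(a)$ is the average of $P'/R'$ over $(a,b)$ with the positive weight $-R'$. Hence $P/R$ is strictly decreasing on $(0,b)$. By \eqref{eq:PR}, $a_1=a_2$, and then $\alpha_1=\alpha_2$. \qed


\subsection{The two-block branch}

On graphons with two equal blocks, $\Phi_\beta=\frac12[H(a)+H(b)]+\frac{\beta}{12}(a^3+3ab^2)$. The critical points satisfy
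\begin{equation}
\label{eq:crit}
\Lambda(a)=\tfrac12\beta(a^2+b^2),\qquad\Lambda(b)=\beta ab.
\end{equation}
For $a<b$ put $z=(b-a)/a$. Subtracting the two equations gives
\begin{equation}
\label{eq:diff}
\log\Big(1+\frac{z}{1-b}\Big)=\Lambda(a)-\Lambda(b)=\tfrac12\beta(b-a)^2.
\end{equation}
So the critical points with $a<b$ are exactly the graphons $B_z$ of \eqref{eq:branch}, with
\begin{equation}
\label{eq:betaz}
\beta=\beta(z)=-6\theta(z)=\frac{2(1+z)^2}{z^2b^2}\log\Big(1+\frac{z}{1-b}\Big).
\end{equation}
The equation for $b$ in \eqref{eq:branch} has a unique solution, smooth in $z$, because its left-hand side decreases from $\infty$ to $0$ on $(0,\frac12)$ and its right-hand side is positive and increasing. Moreover,
\begin{equation}
\label{eq:ell}
\Lambda(b)\leq\ell(z):=\frac{2(1+z)}{z^2}\log(1+2z),
\end{equation}
and $\ell$ is decreasing.

\begin{lemma}{\bf [Minimisers are almost bipartite]}
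\label{lem:z}
If $B_z\in\cM_{\beta(z)}$, then $z>50$.
\end{lemma}

\begin{proof}
Write $\beta=\beta(z)$. First let $z\leq30$. Put $w=\frac12(a+b)$ and $t=\frac12(b-a)$, so that $T(B_z)=w^3-t^3$. By \eqref{eq:diff}, $\frac13\beta t^3=\frac16t[\Lambda(a)-\Lambda(b)]$. Hence
\[
\Phi_\beta(B_z)-\Phi_\beta(w)=w\,\omega\Big(\frac tw\Big)+(1-w)\,\omega\Big(\frac{t}{1-w}\Big),
\]
where
\[
\omega(s)=\frac{(1+s)\log(1+s)+(1-s)\log(1-s)}{2}-\frac s6\log\frac{1+s}{1-s}
=\sum_{j=2,4,\dots}\frac{3-j}{3j(j-1)}\,s^j.
\]
The function $\omega(s)/s^2$ is decreasing, and $\omega(\frac{15}{16})=0.017\ldots>0$. Since $t/(1-w)\leq t/w=z/(2+z)\leq\frac{15}{16}$, the constant $w$ does strictly better than $B_z$.

Now let $30\leq z\leq50$. By \eqref{eq:ell}, $\Lambda(b)\leq\ell(30)<0.284$, so $b>0.429$. By \eqref{eq:betaz}, $\beta\leq2(\frac{31}{30})^2(0.429)^{-2}\log101<54$. Also $a\leq\frac1{62}$. From \eqref{eq:HL} and \eqref{eq:crit} we get
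\[
-\Phi_\beta(B_z)=\tfrac12\big[-H(b)+L(a)+\tfrac13\beta a^3\big]<0.355.
\]
On the other hand, $-\Phi_\beta(\frac16)\geq-H(\frac16)-\frac{54}{648}>0.367$. So the constant $\frac16$ does strictly better than $B_z$.
\end{proof}

\begin{lemma}{\bf [Monotonicity]}
\label{lem:mono}
On $[50,\infty)$, $\beta(z)$ increases strictly to $\infty$ and $T(B_z)$ decreases strictly to $0$.
\end{lemma}

\begin{proof}
The Hessian of $\Phi_\beta$ in $(a,b)$ is
\[
\mathcal H=\frac12\begin{pmatrix}H''(a)+\beta a&\beta b\\ \beta b&H''(b)+\beta a\end{pmatrix}.
\]
At $B_z$ we have $aH''(a)>1$, $bH''(b)=1+\eee^{-\Lambda(b)}$ and $\beta ab=\Lambda(b)$. Therefore
\[
4ab\det\mathcal H>1+\eee^{-\Lambda(b)}+\Lambda(b)-(1+z)\Lambda(b)^2\geq2-(1+z)\ell(z)^2.
\]
The function $(1+z)\ell(z)^2=4(1+\frac1z)^3z^{-1}\log^2(1+2z)$ is decreasing on $[50,\infty)$, and equals $1.80\ldots$ at $z=50$. So $\mathcal H$ is positive definite.

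Let $v=(a'(z),b'(z))$, which is non-zero because $b/a=1+z$. Differentiating the equations for a critical point gives $\mathcal Hv=-\frac13\beta'(z)\nabla T$. Hence $\beta'(z)\neq0$. By \eqref{eq:betaz}, $\beta(z)\to\infty$, so $\beta'(z)>0$. It follows that
\[
\frac{\dd}{\dd z}T(B_z)=\nabla T\cdot v=-\frac{3\,v\cdot\mathcal Hv}{\beta'(z)}<0.
\]
Finally, $T(B_z)\to0$ because $a\to0$.
\end{proof}

\paragraph{Conclusion.}
By Proposition~\ref{prop:blocks} and Lemmas~\ref{lem:z}--\ref{lem:mono}, each $\cM_\beta$ contains at most one non-constant graphon, namely the $B_z$ with $z>50$ and $\beta(z)=\beta$. By Theorem~\ref{thm:phase}(c), there is such a graphon exactly when $\beta\geq\beta_c$, and the constant is a minimiser exactly when $\beta\leq\beta_c$. Define $z_c>50$ by $\beta(z_c)=\beta_c$. Then $B_z$ does strictly worse than the best constant for $50\leq z<z_c$, and strictly better for $z>z_c$. This proves (a) and (b).

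As $z$ runs through $[z_c,\infty)$, the density $T(B_z)$ runs through $(0,T_-]$. By Theorem~\ref{thm:var}, there is ensemble equivalence on this interval. Theorem~\ref{thm:phase}(b) covers $(T_-,\frac18]$, and \eqref{eq:upper} covers $[\frac18,1)$. This proves (c). \qed


\section{Proof of Theorem~\ref{thm:gap}}
\label{s.gap}

We begin with the typical graph.

\begin{proof}[Proof of Corollary~\ref{cor:typ}]
In cases (a) and (b), the description of $M(\theta)$ in Sections~\ref{s.phase}--\ref{s.triangle} shows that there is exactly one pair $(\theta,h)$ with $h\in M(\theta)$ and $T(h)=T^*$, and that $h$ is the graphon in the statement. Since $s_\infty=0$, every maximiser in \eqref{eq:s} forms such a pair with every minimiser for $J(T^*)$ (see Section~\ref{s.var}). By Theorem~\ref{thm:var}, $h^G\to h$ under $\Pmic$, and $h^G$ concentrates on $M(\theta)$ under $\Pcan$.

If $\theta\neq\tc$, or if $F$ is Sidorenko, then $M(\theta)=\{h\}$. If $\theta=\tc$, then the densities of the other elements of $M(\theta)$ all lie on one side of $T^*$, at distance at least $T_+-T_-$. They receive vanishing weight, because $\Ecan[T]\to T^*$.

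In case (c), $\theta_n^*\to\tc$, so $h^G$ concentrates on $\{u_c,B_{z_c}\}$. The two weights are determined by $\Ecan[T]\to T^*$.
\end{proof}

\paragraph{Replica symmetry.}
Suppose that the first claim of Theorem~\ref{thm:gap} fails. Then there are $T_j\uparrow T_+$ and non-constant minimisers $h_j$ for $J(T_j)$. Write $q_j=T_j^{1/k}=u(\beta_j)$, so that $\beta_j\downarrow\beta_c$. Since $T(h_j)=q_j^k$ and $I(h_j)\leq I(q_j)$,
\[
\min\Phi_{\beta_j}\leq\Phi_{\beta_j}(h_j)\leq\Phi_{\beta_j}(q_j).
\]
Both outer terms tend to $\min\Phi_{\beta_c}$. By Lemma~\ref{lem:basic}(b), a subsequence of $(h_j)$ converges to an element of $\cM_{\beta_c}$ with density $T_+$. This element is the constant $u_c$, so $\|h_j-q_j\|_2\to0$ along the subsequence. Lemma~\ref{lem:local} then gives $\Phi_{\beta_j}(h_j)>\Phi_{\beta_j}(q_j)$ for large $j$, which is a contradiction.

\paragraph{Specific relative entropy.}
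For $T^*\in(T_+-\varepsilon,T_+)$ we now have $J(T^*)=I(q)$. The maximum in \eqref{eq:s} is attained at $\tc$, and $\psi(\tc)=\tc T_+-I(u_c)$. This gives the formula for $s_\infty$, which is positive by Theorem~\ref{thm:phase}(b).

\paragraph{Spectral signature.}
The operator norm is bounded and continuous on $\Wt$. Hence $n^{-1}\Emic[\lambda_n]\to q$. Under $\Pcan$, $h^G$ concentrates on $M(\tc)$, and every $h\in M(\tc)$ has $\|h\|_{\op}\geq\bar h\geq u_c$ by Theorem~\ref{thm:phase}(c). Therefore $\liminf_{n\to\infty}n^{-1}\Delta_n\geq u_c-q$. For the triangle, Corollary~\ref{cor:typ}(c) and $\|B_{z_c}\|_{\op}=\frac12(a_c+b_c)$ give the formula for $\delta_\infty$. \qed


\begin{thebibliography}{99}

\bibitem{AR13}
D.\ Aristoff and C.\ Radin, Emergent structures in large networks, J.\ Appl.\ Probab.\ 50 (2013) 883--888.

\bibitem{CD13}
S.\ Chatterjee and P.\ Diaconis, Estimating and understanding exponential random graph models, Ann.\ Statist.\ 41 (2013) 2428--2461.

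\bibitem{CV11}
S.\ Chatterjee and S.R.S.\ Varadhan, The large deviation principle for the Erd\H{o}s--R\'enyi random graph, European J.\ Combin.\ 32 (2011) 1000--1017.

\bibitem{C26}
B.\ Chin, A first order phase transition for lower tails in sparse random graphs, arXiv:2610.27457.

\bibitem{DGHM21}
P.\ Dionigi, D.\ Garlaschelli, F.\ den Hollander and M.\ Mandjes, A spectral signature of breaking of ensemble equivalence for constrained random graphs, Electron.\ Commun.\ Probab.\ 26 (2021).

\bibitem{dHMRS18}
F.\ den Hollander, M.\ Mandjes, A.\ Roccaverde and N.J.\ Starreveld, Ensemble equivalence for dense graphs, Electron.\ J.\ Probab.\ 23 (2018), arXiv:1703.08058.

\bibitem{dHM21}
F.\ den Hollander and M.\ Markering, Breaking of ensemble equivalence for dense random graphs under a single constraint, arXiv:2107.04351.

\bibitem{HL26}
D.\ Huang and S.\ Li, The lower tail of triangle counts in sparse random graphs, arXiv:2610.32879.

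\bibitem{KRRS18}
R.\ Kenyon, C.\ Radin, K.\ Ren and L.\ Sadun, Bipodal structure in oversaturated random graphs, Int.\ Math.\ Res.\ Not.\ (2018), arXiv:1509.05370.

\bibitem{KY17}
R.\ Kenyon and M.\ Yin, On the asymptotics of constrained exponential random graphs, J.\ Appl.\ Probab.\ 54 (2017) 165--180.

\bibitem{KP26}
M.\ Kwan and H.T.\ Pham, Nonlinear lower-tail large deviations at criticality, arXiv:2610.10233.

\bibitem{L12}
L.\ Lov\'asz, \emph{Large Networks and Graph Limits}, American Mathematical Society, Providence, 2012.

\bibitem{LZ15}
E.\ Lubetzky and Y.\ Zhao, On replica symmetry of large deviations in random graphs, Random Structures Algorithms 47 (2015) 109--146.

\bibitem{MS65}
T.S.\ Motzkin and E.G.\ Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, Canad.\ J.\ Math.\ 17 (1965) 533--540.

\bibitem{O26}
OpenAI, A counterexample to Sidorenko's conjecture, preprint, September 2026, \url{https://github.com/openai/math}.

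\bibitem{RY13}
C.\ Radin and M.\ Yin, Phase transitions in exponential random graphs, Ann.\ Appl.\ Probab.\ 23 (2013) 2458--2471.

\bibitem{S42}
I.J.\ Schoenberg, Positive definite functions on spheres, Duke Math.\ J.\ 9 (1942) 96--108.

\bibitem{S93}
A.\ Sidorenko, A correlation inequality for bipartite graphs, Graphs Combin.\ 9 (1993) 201--204.

\bibitem{T15}
H.\ Touchette, Equivalence and nonequivalence of ensembles: thermodynamic, macrostate, and measure levels, J.\ Stat.\ Phys.\ 159 (2015) 987--1016.

\bibitem{Z17}
Y.\ Zhao, On the lower tail variational problem for random graphs, Combin.\ Probab.\ Comput.\ 26 (2017) 301--320.

\end{thebibliography}

\end{document}
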